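\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigorous stability diagram of an attractive Fermi-Bose mixture with gravitational sag}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically where a trapped Fermi-Bose mixture with attractive interaction is stable in mean-field theory, for any trap anisotropy, gravitational sag and fermion temperature. We prove stability below an explicit line at finite atom numbers, and we obtain the exact diagram for large samples, taking all metastable states into account. Above a sharp value of the sag the instability can start outside the condensate. For K-Rb we derive a bound on the interspecies scattering length that holds for every boson number, sag and fermion temperature.
\end{abstract}
\maketitle

Attraction between bosons and fermions limits the number of atoms that a degenerate mixture can hold \cite{molmer,roth}. The resulting collapse has been reported for $^{40}$K-$^{87}$Rb in Florence \cite{science} and in Hamburg \cite{hamburg}. Modugno \textit{et al.} \cite{modugno} computed the mean-field critical line numerically for the Florence trap, and inferred from it the scattering length $a_{BF}=-395\pm15~a_0$. Feshbach spectroscopy later gave $-215\pm10~a_0$, and its authors pointed out the conflict with both collapse experiments \cite{ferlaino}.

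Numerical studies have found that the critical numbers can be raised by temperature \cite{liu} and by the sag \cite{jezek}. When the kinetic energy of the bosons is neglected, the density profiles have been classified \cite{ufrecht}, and the critical line has been computed for concentric traps \cite{rothel}. A stability transition has also been proved for a many-body Hamiltonian in a different scaling limit \cite{cardenas}, which does not give the line of a trapped mixture. To our knowledge, no analytic critical line for the trap comes with a bound on its error. Moreover, the failure of an iteration to converge does not exclude other metastable states.

In this work we keep the kinetic energy of the bosons and prove three results. First, at finite atom numbers the mixture is stable below an explicit line. Second, this line is asymptotically exact in the range of the experiments, and for large samples we find the whole region in which any metastable state exists. Third, the sag never lowers this line, but beyond a sharp threshold it opens a second route to collapse. We then apply the results to K-Rb.

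The two species are confined by the potentials
\begin{equation}
V_B=\frac{m_B}{2}\sum_i\omega_{Bi}^2x_i^2,\quad
V_F=\frac{m_F}{2}\sum_i\omega_{Fi}^2(x_i-d_i)^2,
\end{equation}
with arbitrary frequencies and sag ${\bf d}$. As in Ref.~\cite{modugno}, the bosons obey the Gross-Pitaevskii equation and the fermions are treated in the Thomas-Fermi approximation. The couplings are $g_{BB}=4\pi\hbar^2a_{BB}/m_B>0$ and $g_{BF}=2\pi\hbar^2a_{BF}/m_R<0$, where $m_R$ is the reduced mass. We allow the fermions a temperature $T\geq0$, and we neglect thermal bosons.

At $T=0$ a uniform mixture becomes unstable when its Fermi energy reaches \cite{molmer,viverit}
\begin{equation}
E_c=\frac{\hbar^2k_c^2}{2m_F},\qquad
k_c=\frac{2\pi m_R^2}{m_Bm_F}\frac{a_{BB}}{a_{BF}^2}.
\end{equation}
We measure energies and $k_BT$ in units of $E_c$, and lengths in units of $(2E_c/m_F\bar\omega^2)^{1/2}$, where $\bar\omega$ is the geometric mean of the $\omega_{Fi}$. We set
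\begin{equation}
\kappa=\frac{|g_{BF}|}{g_{BB}},\quad X=\frac{E_c}{\hbar\bar\omega},\quad
\varepsilon=\frac{1}{2X}\sqrt{\frac{\kappa m_F}{m_B}}.
\end{equation}
The scaled densities are $n=\phi^2=|g_{BF}|n_B/E_c$ and $\rho=\kappa|g_{BF}|n_F/E_c$. The scaled potentials are $U=\kappa V_B/E_c$ and $V=V_F/E_c$. With ${\cal B}=\int n$ and ${\cal F}=\int\rho$, the atom numbers are
\begin{equation}
N_B=\frac{2\kappa X^3}{\pi^2}{\cal B},\qquad N_F=\frac{2X^3}{\pi^2}{\cal F},
\end{equation}
and the free energy is proportional to
\begin{equation}
{\cal E}=\int\Big[\varepsilon^2|\nabla\phi|^2+Un+\frac{n^2}{2}-n\rho+V\rho+f(\rho)\Big].
\end{equation}

Here $f$ is the Legendre transform of the pressure $P(E)$ of an ideal Fermi gas with chemical potential $E$. We write $R=P'$, $\chi=P''$ and $t_+=\max\{t,0\}$. At $T=0$,
\begin{equation}
P=\tfrac{4}{15}E_+^{5/2},\quad R=\tfrac23E_+^{3/2},\quad\chi=E_+^{1/2}.
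\end{equation}
At $T>0$ these functions are averaged over shifts $E\to E-t$ with the probability density $[4T\cosh^2(t/2T)]^{-1}$. The inequalities of Cauchy-Schwarz and Jensen then give, for all $T$,
\begin{equation}
R^2\leq\tfrac53P\chi,\qquad\chi\leq(3R/2)^{1/3}.
\label{eos}
\end{equation}

Since ${\cal E}$ is unbounded below, stability can only be local. We call a pair of bounded densities \textit{metastable} if it minimizes ${\cal E}$ among all uniformly close pairs with the same atom numbers. Such a state satisfies
\begin{equation}
\varepsilon^2\nabla^2\phi=(U-\beta+n-\rho)\phi,\quad\rho=R(\nu-V+n),
\end{equation}
with chemical potentials $\beta$ and $\nu$. By elliptic regularity and the maximum principle, $\phi$ is positive, twice differentiable and exponentially decaying.

We move the origin to the minimum of $U+V$, so that
\begin{align}
U&=U(0)+2{\bf p}\cdot{\bf x}+\textstyle\sum_iu_ix_i^2,\nonumber\\
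V&=V(0)-2{\bf p}\cdot{\bf x}+\textstyle\sum_iv_ix_i^2,
\end{align}
where $v_1v_2v_3=1$ and $p_i=u_iv_id_i/(u_i+v_i)$. We replace $\beta,\nu$ by the constants $\mu,\sigma$ defined through
\begin{align}
e&=\nu-V=\sigma+2{\bf p}\cdot{\bf x}-\textstyle\sum_iv_ix_i^2,\nonumber\\
w&=\beta-U+e=\mu-W,
\end{align}
with $W=\sum_i(u_i+v_i)x_i^2$. In terms of $E=e+n$ and $\Phi(E)=E-R(E)$, the two equations reduce to
\begin{equation}
\varepsilon^2\nabla^2\phi=[\Phi(E)-w]\phi.
\label{gp}
\end{equation}
Because $\phi>0$, it is the lowest eigenstate of its own mean field. Hence, for every test function $\eta$,
\begin{equation}
\int[w-\Phi(E)]\eta^2\leq\varepsilon^2\int|\nabla\eta|^2.
\label{ground}
\end{equation}

The function $\Phi$ is concave, with maximum $\Phi_*$ at the point $E_*$ where $\chi=1$. At $T=0$ one has $E_*=1$ and $\Phi_*=1/3$. Let $H$ be the inverse of $\Phi$ on $E\leq E_*$. Both $H$ and $\Psi(w)=H(w)-w=R(H(w))$ are convex and nondecreasing. For $\mu\leq\Phi_*$ we define the local-density profiles
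\begin{equation}
n_0=[H(w)-e]_+,\qquad\rho_0=\max\{\Psi(w),R(e)\},
\label{lda}
\end{equation}
and we denote their integrals by $B(\mu,\sigma)$ and $F(\mu,\sigma)$.

Where it is positive, $B$ increases strictly with $\mu$ and decreases strictly with $\sigma$. The function $F$ is nondecreasing in both variables and, where positive, increases strictly when both do. For ${\cal B}>0$ and $s\geq0$ there is a unique $\sigma_s$ with $B(\Phi_*-s,\sigma_s)={\cal B}$. This defines a family of lines in the plane of the atom numbers,
\begin{equation}
{\cal F}_s({\cal B})=F(\Phi_*-s,\sigma_s).
\label{lines}
\end{equation}
As $s$ grows, $\sigma_s$ decreases to $-\infty$ and ${\cal F}_s$ decreases continuously to zero. Each pair with $0<{\cal F}\leq{\cal F}_0({\cal B})$ therefore has exactly one label $(\mu,\sigma)$. For concentric traps at $T=0$, the line ${\cal F}_0$ is the Thomas-Fermi border of Ref.~\cite{rothel}.

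Let ${\cal F}_*=\int R(E_*-V)$. At $T=0$ this corresponds to $N_F=X^3/6$, which is about $2.6\times10^6$ for the parameters of Ref.~\cite{modugno}, far above the numbers used there. For ${\cal F}<{\cal F}_*$, let $\nu_0<E_*$ be the chemical potential that the fermions would have without bosons. Our first result requires no limit.

\textit{Theorem 1. Let $\varepsilon>0$, ${\cal F}<{\cal F}_*$ and}
\begin{equation}
s=\varepsilon\sum_i\sqrt{u_i+v_i}+\frac{\varepsilon^2\sum_iv_i}{E_*-\nu_0}.
\label{shift}
\end{equation}
\textit{If $0<{\cal F}<{\cal F}_s({\cal B})$, a metastable state exists. It minimizes ${\cal E}$ among all states with these atom numbers and $\rho\leq R(E_*)$.}

To prove this, continue $R$ linearly with slope $1$ beyond $E_*$, and mark the modified quantities with a tilde. Then $\tilde\Phi(E)=\Phi(\min\{E,E_*\})$, and $\tilde f=f$ for $\rho\leq R(E_*)$. The interaction and Fermi terms become $(n-\rho)^2/2+[\tilde f(\rho)-\rho^2/2]$, and the bracket is convex. At fixed atom numbers the modified energy is thus convex, bounded below and confining, so it has a minimizer. This minimizer is positive, bounded and decaying, and it obeys Eqs.~(\ref{gp}) and (\ref{ground}) with $\tilde\Phi$. Since $n\geq0$, it has $e\leq\nu\leq\nu_0$. It suffices to show that $\max E<E_*$.

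Suppose instead that $E\geq E_*$ at the maximum point of $E$. At that point $n\geq E_*-\nu_0$ and $\nabla^2E\leq0$, so that
\[
2\sum_iv_i\geq\nabla^2n\geq2\phi\nabla^2\phi=\frac{2n}{\varepsilon^2}(\Phi_*-w).
\]
As $w\leq\mu$, the difference $\Phi_*-\mu$ is at most the second term of Eq.~(\ref{shift}).

Next let $\eta$ be the normalized Gaussian ground state of $-\varepsilon^2\nabla^2+W$. Its energy $\delta$ is the first term of Eq.~(\ref{shift}). Denote convolution with $\eta^2$ by a bar. Using all translates of $\eta$ in Eq.~(\ref{ground}), we obtain
\begin{equation}
\overline{\tilde\Phi(E)}\geq w-\delta,\qquad\bar e=e-\delta',
\label{smear}
\end{equation}
where $\delta'$ is a constant. In particular $\mu-\delta\leq\Phi_*$. Pointwise we also have
\[
n\geq[H(\tilde\Phi(E))-e]_+,\quad\rho\geq\max\{\Psi(\tilde\Phi(E)),R(e)\}.
\]
Both right-hand sides are jointly convex in $(\tilde\Phi,e)$ and nondecreasing in $\tilde\Phi$. We convolve, apply Jensen's inequality as in the Berezin-Lieb bounds \cite{berezin}, use Eq.~(\ref{smear}) and integrate. The result is
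\begin{equation}
{\cal B}\geq B(\mu-\delta,\sigma-\delta'),\quad{\cal F}\geq F(\mu-\delta,\sigma-\delta').
\end{equation}
Since $\mu-\delta\geq\Phi_*-s$, the first inequality forces $\sigma-\delta'\geq\sigma_s$. The second then gives ${\cal F}\geq{\cal F}_s({\cal B})$, contrary to the hypothesis. This proves Theorem 1.

We now turn to large samples. We let $\varepsilon\to0$ at fixed $u_i$, $v_i$, ${\bf p}$ and $T$, so that the atom numbers grow as $\varepsilon^{-3}$. Define
\begin{equation}
\mu_c(\sigma)=\min_{\bf x}\big[W+\Phi(\max\{e,E_*\})\big]\leq\Phi_*.
\label{muc}
\end{equation}
Let ${\cal S}$ be the set of positive pairs $({\cal B},{\cal F})$ that have a label with $\mu\leq\mu_c(\sigma)$, and let ${\cal S}^\circ$ be the subset where the inequality is strict.

\textit{Theorem 2. (a) Every pair in ${\cal S}^\circ$ has a metastable state for all small $\varepsilon$. (b) Suppose that metastable states exist along a sequence $\varepsilon\to0$, and that their atom numbers converge to a positive pair. Then this pair lies in ${\cal S}$, and the densities converge pointwise and in $L^1$ to the profiles (\ref{lda}).}

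For ${\cal F}<{\cal F}_*$ one has $e<E_*$ everywhere, so $\mu_c=\Phi_*$. In this range the exact limiting border is ${\cal F}_0({\cal B})$, and the line of Theorem 1 converges to it. In the proofs we use the function
\begin{equation}
q(n)=w-\Phi(e+n),
\end{equation}
which depends on ${\bf x}$ through $w$ and $e$. It is convex in $n$, with $q'=\chi(e+n)-1$. The letters $c$ and $C$ denote positive constants independent of $\varepsilon$.

For part (a), choose $\mu'$ with $\mu<\mu'<\mu_c(\sigma)$, and let $n_1\geq n_0$ be the profile (\ref{lda}) at $(\mu',\sigma)$. It is continuous with compact support, and Eq.~(\ref{muc}) gives $q(n_1)\leq\mu-\mu'$ everywhere. For small $\tau>0$ we then have $q\leq-c$ on $[n_1,n_1+3\tau]$. Take a smooth function $b>0$, constant outside a ball, with $n_1+\tau\leq b^2\leq n_1+2\tau$. Add to ${\cal E}$ the penalty $(\Lambda/3)\int(n-b^2-\tau)_+^3$. This replaces $q$ by
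\[
q_\Lambda=q-\Lambda(n-b^2-\tau)_+^2.
\]
Since $q$ grows at most as $n^{3/2}$, for a large fixed $\Lambda$ we have
\begin{equation}
q_\Lambda\leq-c(1+n)\quad\mbox{for }n\geq b^2.
\label{penalty}
\end{equation}
By the convexity of $q$, the function $q_\Lambda$ is positive for $n<n_0$ and negative for $n>n_0$. Thus $\Omega({\bf x},n)=-\int_{n_0}^nq_\Lambda$ is nonnegative and vanishes only at $n=n_0$. It exceeds $cn^3$ for large $n$, and it exceeds $n$ outside a ball.

From $f(\rho)\geq(e+n)\rho-P(e+n)$ we find that the penalized energy at the given atom numbers is at least
\[
{\cal E}_0+\varepsilon^2\int|\nabla\phi|^2+\int\Omega({\bf x},n),
\]
where ${\cal E}_0$ is the energy of $(n_0,\rho_0)$ without the gradient term. The direct method gives a minimizer, with boson density $n_\varepsilon=\phi^2$. Smoothing $\sqrt{n_0}$ gives trial states with energy ${\cal E}_0+o(1)$. Hence $\int\Omega({\bf x},n_\varepsilon)\to0$, and $n_\varepsilon\to n_0$ in $L^1$ and $L^3$. The fermion normalization then implies $\nu_\varepsilon\to\nu$. Testing the equation for $\phi$ against a fixed smooth nonnegative function supported in $\{n_0>0\}$ implies $\beta_\varepsilon\to\beta$.

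By Eq.~(\ref{penalty}), for small $\varepsilon$ we now have $\varepsilon^2\nabla^2\phi\geq c\phi$ wherever $\phi\geq b$. At a nonnegative maximum of $\phi-b$ this would give $c\sqrt\tau\leq\varepsilon^2\nabla^2b$, which is false for small $\varepsilon$. Therefore $\phi<b$. The penalty vanishes in a uniform neighborhood of the minimizer, which is consequently metastable.

For part (b) we first bound the chemical potentials. The inequality ${\cal F}\geq\int R(\nu-V)$ bounds $\nu$ from above. Equation (\ref{ground}) with a fixed $\eta$, together with $w-\Phi(E)\geq\beta-U-n$, bounds $\beta$ from above. For the lower bounds, put
\begin{gather*}
A=\varepsilon^2\!\int|\nabla\phi|^2,\quad I=\int\Big(\frac{n^2}{2}-n\rho\Big),\quad\Pi=\int P(E),\\
Y=\int\sum_i(u_in+v_i\rho)x_i^2,\quad L=2\!\int{\bf p}\cdot{\bf x}\,(n-\rho),
\end{gather*}
and note that $|L|\leq C\sqrt Y$. Dilate both densities at fixed atom numbers. The first derivative of ${\cal E}$ vanishes and the second is nonnegative:
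\begin{gather*}
2A+3I+3\Pi=2Y+L,\\
2A+6I+6Y+2L-12\Pi+9\!\int\rho^2/\chi\geq0.
\end{gather*}
With Eq.~(\ref{eos}) these relations yield $2A+3\Pi\leq10Y+4L$. The stationary equations, together with $U(0),V(0)\geq0$, then give
\begin{align}
\beta{\cal B}+\nu{\cal F}&\geq A+2I+Y+L+\int\rho E\nonumber\\
&\geq\tfrac23Y+L+\int\big(\rho E-\tfrac32P\big).
\label{virial}
\end{align}
At $T=0$ the last integrand is nonnegative. At $T>0$ it is positive for large $E$, and otherwise it is at least $-C\rho-\rho(-E)_+$. Let $Q=\sum_iv_ix_i^2$. Since $R(E)\leq Ce^{E/T}$, separating the cases $-E\leq Q/3$ and $-E>Q/3$ gives
\[
\rho(-E)_+\leq\rho Q/3+C\exp(-Q/6T).
\]
The right side of Eq.~(\ref{virial}) is thus at least $Y/3-C\sqrt Y-C$, which is bounded below. Hence $\beta$ and $\nu$ are bounded, and along a subsequence $(\mu,\sigma)$ converges.

Next we bound the density. We locate its maximum by the method of moving planes \cite{gnn}. Consider a plane $x_i=\lambda$ beyond both trap centers, and let ${\bf x}^\lambda$ be the mirror image of a point with $x_i>\lambda$. Both potentials are lower at ${\bf x}^\lambda$. The function $z=\phi({\bf x}^\lambda)-\phi({\bf x})$ therefore obeys $-\varepsilon^2\nabla^2z>hz$, where $h$ is locally bounded and is negative outside a ball independent of $\lambda$. Negative minima of $z$ must lie in this ball, so $z\geq0$ for large $\lambda$.

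Whenever $z\geq0$, the strong maximum principle and Hopf's lemma give $z>0$ inside the half-space and $\partial_iz>0$ on the plane. If the plane could not be moved further, negative minima would accumulate at a point with $z=|\nabla z|=0$, which is impossible. So $\partial_i\phi<0$ beyond both centers. The same argument applies in the opposite direction. The maximum $M$ of $\phi$ is therefore attained at a point ${\bf x}_\varepsilon$ of the box spanned by the two centers.

If $M\to\infty$, the functions $\phi({\bf x}_\varepsilon+\varepsilon M^{-3/2}{\bf y})/M$ converge along a subsequence to a solution of $-\nabla^2\psi=\frac23\psi^4$ with $\psi(0)=1$. This contradicts the theorem of Gidas and Spruck \cite{gs}, by which $-\nabla^2\psi=\psi^p$ has no positive solution in $\mathbb{R}^3$ for $1<p<5$. Thus $n$ and $\rho$ are uniformly bounded. By the maximum principle they have the integrable majorants $C\exp(-|{\bf x}|)$ and $R(C-V)$.

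It remains to identify the limit at a fixed point ${\bf x}_0$. Along a subsequence, $\phi({\bf x}_0+\varepsilon{\bf y})$ converges locally to a bounded function $\psi\geq0$. It satisfies
\begin{equation}
-\nabla^2\psi=q(\psi^2)\psi,\qquad\int q(\psi^2)\eta^2\leq\int|\nabla\eta|^2,
\label{limit}
\end{equation}
where $w$ and $e$ are now constants. The minimum of $q$ on $n\geq0$ lies at $\psi_*^2=(E_*-e)_+$. Taking $\eta$ very wide shows that $q(\psi_*^2)\leq0$. As ${\bf x}_0$ is arbitrary, this is the condition $\mu\leq\mu_c(\sigma)$. If $\psi\equiv0$, the same argument gives $q(0)\leq0$, so $n_0({\bf x}_0)=0$. Otherwise $\psi>0$, and we use metastability.

Vary $n\to n(1+t\zeta)$ with $\int n\zeta=0$, and let the fermions adjust at fixed ${\cal F}$. The second derivative of ${\cal E}$ is
\[
\frac{\varepsilon^2}{2}\int n|\nabla\zeta|^2+\int(1-\chi)n^2\zeta^2+\frac{(\int\chi n\zeta)^2}{\int\chi}\geq0.
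\]
Choose $\zeta=\zeta_0(({\bf x}-{\bf x}_0)/\varepsilon)-O(\varepsilon^3)$, where $\zeta_0$ has compact support and the constant enforces the constraint. Since $E$ is bounded above, $\rho\leq C\chi$, so $\int\chi\geq c$. The constant and the last term then contribute only $O(\varepsilon^6)$. Dividing by $\varepsilon^3$, we obtain in the limit
\begin{equation}
\int\psi^2|\nabla\zeta_0|^2\geq2\int q'(\psi^2)\psi^4\zeta_0^2.
\label{stable}
\end{equation}

We test this inequality in the manner of Ref.~\cite{farina}. Take $\zeta_0=z\eta/\psi$, now with $z=(\psi-\psi_*)_+$. By Eq.~(\ref{limit}), the left side equals $\int(z^2|\nabla\eta|^2+\psi_*qz\eta^2)$. Where $z>0$, convexity and $q(\psi_*^2)\leq0$ give $q\leq q'(\psi+\psi_*)z$. Also $q'\geq cz^2$ there, because $\chi'$ is positive on $[E_*,\infty)$ and $\psi$ is bounded. Therefore
\[
c\int z^6\eta^2\leq\int q'(2\psi+\psi_*)z^3\eta^2\leq\int z^2|\nabla\eta|^2.
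\]
With $\eta=\xi^3$ and $0\leq\xi\leq1$, H\"older's inequality gives $\int z^6\xi^6\leq C\int|\nabla\xi|^3$. Let $\xi$ fall logarithmically from $1$ to $0$ between the radii $\ell$ and $\ell^2$. The last integral is then $4\pi/\ln^2\ell$, which tends to zero. Hence $\psi\leq\psi_*$.

Limits of translates of $\psi$ again obey Eq.~(\ref{limit}). One such limit attains $\sup\psi$, which gives $q(\sup\psi^2)\geq0$. Another attains $\inf\psi$, which gives $q(\inf\psi^2)\leq0$. (If the infimum is zero, that limit vanishes identically and the inequality in Eq.~(\ref{limit}) applies.) Since $q$ decreases strictly on $[0,\psi_*^2]$, we conclude that $\psi^2\equiv n_0({\bf x}_0)$.

Dominated convergence now shows that the limiting atom numbers are $B(\mu,\sigma)$ and $F(\mu,\sigma)$. Their label is unique, so the whole sequence converges. This completes the proof of Theorem 2.

We can now describe the role of gravity. When $\mu_c=\Phi_*$, the instability starts at the minimum of $U+V$. When $\mu_c<\Phi_*$, it is set by a point outside the condensate, where the Fermi gas is already above the critical density. There the bottom of the well that the fermions create for the bosons reaches the boson chemical potential. We call this a \textit{remote} collapse.

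\textit{Theorem 3. (a) For all traps and temperatures, each line ${\cal F}_s({\cal B})$ is nondecreasing in each $|d_i|$. (b) Let $T=0$ and $m_B\omega_{Bi}^2=m_F\omega_{Fi}^2$, as in Ref.~\cite{modugno}. Let $\Delta$ be the value of $V$ at the center of the boson trap, and set}
\begin{equation}
\Delta_c=\frac{2(1+\kappa)^2}{3\kappa}.
\end{equation}
\textit{If $\Delta\leq\Delta_c$, the border of ${\cal S}$ is the whole line ${\cal F}_0({\cal B})$. If $\Delta>\Delta_c$, part of the border is a remote collapse and lies strictly below that line. It includes states in which the two clouds do not overlap.}

For part (a), the profiles (\ref{lda}) are convex in $e$, and hence in ${\bf p}$. By reflection, $B$ and $F$ are even in each $p_i$. Both are therefore nondecreasing in $|p_i|$ at fixed $(\mu,\sigma)$. Restoring the boson number requires a value of $\sigma$ at least as large, which cannot lower $F$.

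For part (b), choose coordinates with $U=\kappa|{\bf x}|^2$ and $V=|{\bf x}-{\bf d}|^2$. Then $\Delta=|{\bf d}|^2$ and $\mu=\beta+\nu-\kappa\Delta/(1+\kappa)$. Consider
\[
D=w-\Phi(e)=\beta-U+R(e).
\]
The condensate occupies the set where $D>0$ and $e<1$. With $k=e_+^{1/2}$, the critical points of $D$ are ${\bf x}=k{\bf d}/(\kappa+k)$, where either $k=0$ or
\[
\nu=G(k)\equiv k^2+\Delta\kappa^2/(\kappa+k)^2.
\]
On the segment from $0$ to ${\bf d}$, at points with $k>0$, the function $D$ increases exactly where $G(k)<\nu$. Since $G$ is strictly convex, $D$ has at most two local maxima. One is at ${\bf x}=0$, with value $\beta$, and the other corresponds to the largest root $k$.

Let $\Delta\leq\Delta_c$, $\mu\leq1/3$ and $B(\mu,\sigma)>0$, and suppose that $D\geq0$ at some point with $e>1$. On the surface $e=1$ we have $D\leq0$. So $D$ has a local maximum in $\{e>1\}$ and a positive one in $\{e<1\}$. The first has $k>1$, and the second must be at ${\bf x}=0$, whence $\beta>0$. Since $\Delta\leq\Delta_c$ implies $G'(1)>0$, we get $\nu>G(1)$ and
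\[
\mu>1-\kappa\Delta/(1+\kappa)^2\geq1/3,
\]
a contradiction. Thus $D<0$ wherever $e>1$. It follows that $\mu\leq\mu_c(\sigma)$, with strict inequality if $\mu<1/3$.

If $\Delta>\Delta_c$, the equation $2k(\kappa+k)^2=3\kappa\Delta$ has a root $k_0>1$. Substitution shows that $G'(k_0)>0$ and $G(k_0)<\Delta$. For $k$ slightly below $k_0$, take
\[
\nu=G(k),\qquad\beta=\frac{\kappa\Delta k^2}{(\kappa+k)^2}-\frac23k^3,
\]
so that $\beta$ is small and positive. Then $D$ has its two maxima, with values $\beta$ and $0$. It is positive only in the small ball $\kappa|{\bf x}|^2<\beta$, where $w<0$ and there are no fermions. Outside the closure of this ball, $D$ vanishes only at the second maximum, where $e=k^2>1$. Hence $\mu=\mu_c(\sigma)<1/3$, and Theorem 3 is proved.

Part (a) turns the trend found numerically in Refs.~\cite{modugno,jezek} into a general property of the lines (\ref{lines}). The Florence trap has $\Delta\simeq0.09$ and $\Delta_c\simeq5.7$ for $a_{BF}=-395~a_0$, so a remote collapse requires a much larger sag. Part (b) concerns the existence of stationary states. With separated clouds, the bosons would have to reach the Fermi gas by tunneling or through a thermal cloud, which can be slow.

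Theorem 1 also gives a closed formula from which the boson number, the sag and the temperature drop out. Equation (\ref{lda}) implies
\begin{equation}
{\cal F}_s({\cal B})\geq\int\Psi(\Phi_*-s-W),
\label{floor}
\end{equation}
with equality at $T=0$ for large ${\cal B}$. The right side is smallest at $T=0$. Indeed, let $\rho_*=R(E_*)$ and regard $\chi$ as a function of the density. Then
\[
E_*-E=\int_\rho^{\rho_*}\frac{d\rho'}{\chi},\quad
\Phi_*-\Phi=\int_\rho^{\rho_*}\Big(\frac1\chi-1\Big)d\rho'.
\]
By Eq.~(\ref{eos}), $1/\chi$ and $\rho_*$ are smallest at $T=0$. The same is therefore true of $R(E_*-t)$ and $\Psi(\Phi_*-t)$ for every $t\geq0$.

At $T=0$ we integrate over the level sets $\Psi=2k^3/3$. With $r^2=(1-k)^2(1+2k)/3$ and $J=\prod_i(u_i+v_i)^{1/2}>1$, the right side of Eq.~(\ref{floor}) equals
\[
\frac{8\pi}{3J}\int_0^1k^2(r^2-s)_+^{3/2}\,dk.
\]
The two moments that we need are
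\[
\int_0^1\!k^2r^3dk=\frac{486\sqrt3-200}{45045\sqrt3},\quad
\int_0^1\!k^2r\,dk=\frac{27\sqrt3-8}{315\sqrt3}.
\]
The second is less than $8.64$ times the first. For $s=0$ we obtain the vertical asymptote of the stability diagram, which was observed numerically in Ref.~\cite{rothel}:
\begin{equation}
N_{\min}=\frac{16(486\sqrt3-200)}{135135\sqrt3\,\pi}\frac{X^3}{J}\simeq0.01396\,\frac{X^3}{J}.
\end{equation}
For $s>0$, Jensen's inequality with the weight $k^2r^3$ shows that this number is multiplied by at least $(1-8.64s)_+^{3/2}$.

Finally, an ideal Fermi gas with chemical potential $E_*-1/2$ holds at least $X^3/48$ atoms, which exceeds $N_{\min}$. So for $N_F<N_{\min}$ we have $E_*-\nu_0>1/2$ in Eq.~(\ref{shift}). We conclude that \textit{a metastable state exists for every boson number, sag and fermion temperature whenever}
\begin{equation}
N_F<N_{\rm safe}=N_{\min}(1-8.64\,\bar s)_+^{3/2},
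\label{safe}
\end{equation}
where $\bar s=\varepsilon\sum_i(u_i+v_i)^{1/2}+2\varepsilon^2\sum_iv_i$. By Theorem 2, $N_{\min}$ cannot be replaced by a larger multiple of $X^3$ as $\varepsilon\to0$.

\begin{table}
\caption{Equation (\ref{safe}) for the $^{40}$K-$^{87}$Rb trap of Ref.~\cite{modugno}, with $\omega_{Fi}=2\pi\times(317,317,24)$ Hz and $a_{BB}=98.98~a_0$. Here $u_i=\kappa v_i$ and $J=(1+\kappa)^{3/2}$. The last column is rounded down.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$a_{BF}/a_0$&$\kappa$&$X$&$\bar s$&$N_{\min}$&$N_{\rm safe}$\\
\hline
$-395$&6.33&249&0.0458&$1.09\times10^4$&$5.1\times10^3$\\
$-335$&5.37&481&0.0203&$9.69\times10^4$&$7.2\times10^4$\\
$-215$&3.45&2838&0.0023&$3.40\times10^7$&$3.3\times10^7$
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} evaluates this formula for K-Rb. The samples of Ref.~\cite{modugno} contained at most $5\times10^4$ fermions, or $7\times10^4$ after allowing for the quoted calibration error of 40\%. Since $N_{\rm safe}$ decreases with $|a_{BF}|$, a loss of mean-field stability in any of these samples requires
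\begin{equation}
|a_{BF}|>335~a_0.
\end{equation}
At the spectroscopic value $-215~a_0$, the mixture is stable up to $3.3\times10^7$ fermions, within 3\% of $N_{\min}$. Essentially the same number results for the Hamburg trap, where collapse was reported at $7.5\times10^5$ fermions \cite{hamburg}. The conflict noted in Ref.~\cite{ferlaino} therefore cannot be removed, within this model, by any choice of boson number, sag or fermion temperature.

We note that Theorem 1 is one-sided, and we do not claim that its shift $s=O(N_F^{-1/3})$ is optimal. The absence of metastable states outside ${\cal S}$ is proved only for large samples. All the results concern the mean-field equations. They leave out thermal bosons, the dynamics of the evaporation, and the second-order energy of Ref.~\cite{albus}, which is known to stabilize the mixture further.

In conclusion, we have obtained a proved lower bound on the critical line of an attractive Fermi-Bose mixture at finite atom numbers, and the exact stability diagram for large samples, in anisotropic traps with gravitational sag. The sag never lowers the ordinary critical line, but above $\Delta_c$ it allows the instability to start outside the condensate. For K-Rb, the spectroscopic scattering length places the reported collapses well inside the stable region, so their explanation must lie outside this static model.

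\end{document}
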